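\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xcolor,fullpage}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\SymQ}{\mathsf{Sym}_Q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A uniqueness theorem for Schur functions and Schur $Q$-functions}
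\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The characters of normal crystals for $\gl_n$, for the queer superalgebra $\q_n$, and for the extension $\q_n^+$ of Marberg and Tong are the Schur, Schur $P$-, and Schur $Q$-polynomials. These families have nonnegative integer coefficients, multiply with nonnegative integer structure constants, and satisfy Cauchy identities. We show that these properties leave essentially no other possibility. Any two proportional families of symmetric functions that have them are, as Hopf algebras with bases, tensor products of copies of the Schur functions and of rescaled Schur $Q$-functions. The admissible rescalings form a continuum, indexed by mechanical words, whose endpoints are the $P$- and $Q$-bases. The main step extends Zelevinsky's classification of positive self-adjoint Hopf algebras from orthonormal bases to orthogonal bases with arbitrary norms.
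\end{abstract}

\section{Introduction}

\subsection{Overview}

Three monoidal categories of crystals have a classical family of symmetric polynomials as the characters of their connected normal objects. For $\gl_n$-crystals one gets the Schur polynomials \cite{BS}. For the $\q_n$-crystals of Grantcharov et al.\ \cite{GJKKK} one gets the Schur $P$-polynomials. Marberg and Tong \cite{MT} construct a third category, of $\q_n^+$-crystals, which gives the Schur $Q$-polynomials.

In each case the characters have nonnegative integer coefficients, because they count the elements of a crystal. They have nonnegative integer structure constants, because tensor products decompose. Letting $n\to\infty$, one also has the \defn{Cauchy identities}
\begin{equation}\label{cauchy-eq}
\sum_\lambda s_\lambda(x)s_\lambda(y)=\prod_{i,j}\frac1{1-x_iy_j}
\quad\text{and}\quad
\sum_{\lambda\text{ strict}}P_\lambda(x)Q_\lambda(y)=\prod_{i,j}\frac{1+x_iy_j}{1-x_iy_j},
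\end{equation}
which are the enumerative forms of the RSK correspondence and its shifted analogue \cite{Sagan,Worley84}.

It is natural to ask whether this list is complete, or whether a fourth family with the same properties remains to be found. We answer this question at the level of characters. We make no assumption about the indexing set, about triangularity, or about Schur positivity.

\subsection{Cauchy pairs}

Let $\NN:=\{0,1,2,\dots\}$.

\begin{definition}\label{pair-def}
An \defn{integral Cauchy pair} consists of linearly independent homogeneous symmetric functions $X_b$, indexed by any set, and positive multiples $Y_b=z_bX_b$, such that:
\begin{enumerate}
\item[(C1)] Each $X_b$ and each $Y_b$ has coefficients in $\NN$.
\item[(C2)] Each $X_aX_b$ is an $\NN$-linear combination of the $X$'s, and each $Y_aY_b$ is an $\NN$-linear combination of the $Y$'s.
\item[(C3)] One has $\sum_bX_b(x)Y_b(y)=\prod_{i,j}K(x_iy_j)$ for some $K(t)\in1+t\RR[[t]]$.
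\end{enumerate}
\end{definition}

Besides \eqref{cauchy-eq}, there are some less familiar examples. Call $g:\{1,2,\dots\}\to\ZZ$ \defn{balanced} if
\[g(1)=0\quad\text{and}\quad g(a+b)-g(a)-g(b)\in\{0,1\}\text{ for all }a,b\geq1.\]
These are the functions $\lfloor\theta n\rfloor$ for $0\leq\theta<1$ and $\lceil\theta n\rceil-1$ for $0<\theta\leq1$, whose difference sequences are mechanical words. For a strict partition $\lambda$ let
\[g[\lambda]:=\sum_{i\leq \ell(\lambda)}g(\lambda_i)\quad\text{and}\quad P^g_\lambda:=2^{-g[\lambda]}P_\lambda.\]
Then $P^g_\lambda=P_\lambda$ when $\theta=0$, and $P^g_\lambda=2^{-|\lambda|}Q_\lambda$ when $\theta=1$. Proposition~\ref{balanced-prop} shows that every balanced $g$ gives an integral Cauchy pair. Our first theorem says that all pairs are built from these pieces and the Schur functions.

\begin{theorem}\label{main-thm}
For any integral Cauchy pair, the span of the $X_b$ is a Hopf algebra. As a Hopf algebra with a basis, it is isomorphic to a tensor product in which each factor is spanned either by the Schur functions $s_\lambda$ or by the functions $P^g_\lambda$ for a balanced $g$.
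\end{theorem}

The tensor product may be infinite, and the degrees in each factor may be multiplied by a positive integer. Thus the theorem determines all structure constants.

In the three categories above, a connected normal crystal is determined by its highest weight. Under the corresponding hypothesis we can determine the functions themselves.

\begin{corollary}\label{hw-cor}
Suppose an integral Cauchy pair has more than one member, and no two $X_b$ have the same lexicographically leading monomial. Then for some $\kappa>0$ and $d\geq1$ the family $\{X_b\}$ is
\[\{\kappa^{|\lambda|}s_\lambda(x_1^d,x_2^d,\dots)\}\quad\text{or}\quad\{\kappa^{|\lambda|}P^g_\lambda(x_1^d,x_2^d,\dots)\}\text{ for a balanced }g.\]
If also some $X_b$ equals $x_1+x_2+\cdots$, then (C3) is one of the two identities \eqref{cauchy-eq}, up to rescaling $y$.
\end{corollary}

So if a highest weight crystal theory has the usual standard character, and an RSK correspondence pairs it with a second theory having proportional characters, then its characters are those of $\gl_n$ or $\q_n$. The second theory then has the characters of $\gl_n$ or $\q_n^+$, up to rescaling.

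\begin{example}
The functions $P_\lambda(x)s_\mu(x_1^2,x_2^2,\dots)$ show that tensor products occur in Theorem~\ref{main-thm}. The pair $(m_\lambda,h_\lambda)$ shows that proportionality cannot be dropped. The pair $(p_1^n,p_1^n/n!)$ and the Hall--Littlewood functions at $t=\frac12$ show that integrality cannot be dropped.
\end{example}

\subsection{Hopf algebras with orthogonal bases}

We deduce these results from a statement about abstract Hopf algebras.

\begin{definition}
A \defn{self-dual Hopf algebra} is a graded connected $\RR$-bialgebra $A=\bigoplus_n A_n$, with each $A_n$ finite-dimensional, together with a homogeneous basis $\cB\ni1$ such that $\ip{ab}{c}=\ip{a\otimes b}{\Delta c}$ for the inner product making $\cB$ orthonormal. It is \defn{integral} if $\ip{ab}{c}\in\{\sqrt m:m\in\NN\}$ for all $a,b,c\in\cB$. An \defn{atom} is an integral self-dual Hopf algebra in which exactly one basis element $\xi$ is primitive.
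\end{definition}

Square roots arise when one normalizes an orthogonal basis whose product and coproduct both have integer structure constants. Every integral self-dual Hopf algebra is a tensor product of atoms (Proposition~\ref{atom-prop}). Examples of atoms are $\Sym$ with basis $\{s_\lambda\}$, the algebra $\SymQ$ with basis $\{2^{-\ell(\lambda)/2}Q_\lambda\}$, and $\RR[\xi]$ with basis $\{\xi^n/\sqrt{n!}\}$.

We grade an atom so that $\xi$ has degree one, and write $\cB_n:=\cB\cap A_n$. The \defn{dimension} of $b\in\cB_n$ is $d_b:=\ip{\xi^n}{b}$. Order $\cB$ by setting $a\leq b$ if $b$ occurs in $a\xi^j$ for some $j\geq 0$.

\begin{theorem}\label{atom-thm}
The following are equivalent for an atom $A$:
\begin{enumerate}
\item[(a)] $\cB_3$ has more than one element.
\item[(b)] There is an algebra morphism $\alpha:A\to\RR$ with $\alpha(\xi)\neq0$ and $\alpha(\cB)\subset\{0\}\cup[1,\infty)$.
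\item[(c)] The sequence $(\min_{b\in\cB_n}d_b)^{1/n}$ does not tend to infinity.
\item[(d)] $\cB$ has an infinite proper order ideal.
\item[(e)] $A$ is isomorphic to $\Sym$ or $\SymQ$, with the bases given above.
\end{enumerate}
\end{theorem}

Theorem~\ref{main-thm} uses condition (b). Condition (a) gives a classification that requires no characters at all.

\begin{corollary}\label{three-cor}
Let $H$ be a graded connected Hopf algebra over $\ZZ$, of finite rank in each degree, with a homogeneous basis containing $1$ whose structure constants are nonnegative. Suppose the product is adjoint to the coproduct for an inner product that makes this basis orthogonal. If the squared norms of the basis elements are rational numbers prime to $3$, then $H$ is a tensor product as in Theorem~\ref{main-thm}.
\end{corollary}

We do not classify the atoms that fail these conditions. By Theorem~\ref{atom-thm} they agree with $\RR[\xi]$ through degree three, and none occurs in an integral Cauchy pair. We know no example other than $\RR[\xi]$. We also do not construct crystal categories for the intermediate families $P^g_\lambda$.

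The main implication is (d)$\Rightarrow$(e), and the strategy is as follows. On a minimal infinite ideal, the norms of the down operator eventually stop increasing. This yields a character $\alpha$ for which $\sum_b\alpha(b)^2t^{\deg b}$ has bounded coefficients. The Perron--Frobenius theorem shows that the values of $\alpha$ are algebraic integers. Kronecker's theorem then forces this series to be $\frac1{1-t}$ or $\frac{1+t}{1-t}$, which are the two kernels in \eqref{cauchy-eq}. The Jacobi--Trudi formula and Schur's Pfaffian then recover the basis.

\subsection{Comparison with earlier classifications}

When all norms are one, Corollary~\ref{three-cor} is Zelevinsky's theorem on positive self-adjoint Hopf algebras \cite{Z}; see also \cite[\S3]{GR} and \cite{Liu}. The decomposition into atoms, and the recognition of basis elements as integral vectors of norm one, come from this theory. Aliniaeifard and Burkett \cite{AB} point out that Zelevinsky's description of the factors fails once the structure constants are not integers.

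Bean and Hoffman \cite{BH} prove an analogue of Zelevinsky's theorem over a ground ring designed for projective representations, with the projective representations of symmetric groups as the basic example. In Theorems~\ref{main-thm} and~\ref{atom-thm} nothing is assumed about the norms, and the powers of two are part of the conclusion.

Kerov \cite{Kerov} studies orthogonal bases of $\Sym$ that are indexed by all partitions and are triangular in the monomial basis. Worley \cite{Worley} classifies a class of distributive lattices that support weighted Schensted correspondences in the sense of Fomin \cite{Fomin}. We assume neither triangularity nor any lattice property. The extreme point argument in Proposition~\ref{char-prop} is the one used for the Vershik--Kerov ring theorem; see \cite[\S8.7]{GO}.

\subsection{Outline}

Section~\ref{prelim-sect} collects standard facts. Section~\ref{hopf-sect} reduces to atoms and shows that (a), (b), and (c) imply (d). Sections~\ref{char-sect} and~\ref{basis-sect} prove that (d) implies (e). Section~\ref{forms-sect} determines the integral forms and derives the remaining results.

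\section{Preliminaries}\label{prelim-sect}

\subsection{Symmetric functions}

The facts below are in \cite[Chapter I and \S III.8]{Mac}. Let $\Sym$ be the real Hopf algebra of symmetric functions. Its homogeneous primitive elements are the multiples of the power sums $p_k$. The Schur functions are orthonormal for the Hopf inner product with $\ip{p_k}{p_k}=k$. They are integer polynomials in the $h_n$, where $\sum_n h_n=\exp\sum_kp_k/k$.

Let $\SymQ:=\RR[p_1,p_3,p_5,\dots]$, with the Hopf inner product having $\ip{p_k}{p_k}=k/2$. The functions $Q_\lambda=2^{\ell(\lambda)}P_\lambda$, for strict partitions $\lambda$, form a basis with $\ip{P_\lambda}{Q_\mu}=\delta_{\lambda\mu}$. Their structure constants are nonnegative \cite{Stem}. Write $q_n:=Q_{(n)}$. Then $\sum_nq_n=\exp\sum_{k\text{ odd}}2p_k/k$ and
\begin{equation}\label{tworow-eq}
Q_{(a,b)}=q_aq_b+2\sum_{i=1}^b(-1)^iq_{a+i}q_{b-i}\qquad(a>b\geq0).
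\end{equation}
After appending a zero to $\lambda$ if its length is odd, $Q_\lambda$ is the Pfaffian of $(Q_{(\lambda_i,\lambda_j)})_{i<j}$.

The Pieri rule states that for $r\geq1$,
\begin{equation}\label{pieri-eq}
P_\mu P_{(r)}=\sum_\lambda2^{a(\lambda/\mu)-1}P_\lambda.
\end{equation}
The sum is over strict $\lambda$ such that the unshifted shape $\lambda/\mu$ is a horizontal strip of size $r$, and $a(\lambda/\mu)$ counts the maximal runs of consecutive columns meeting this strip. Finally, for strict $\lambda$ the product $P_{(\lambda_1)}P_{(\lambda_2)}\cdots$ equals $P_\lambda$ plus terms that are higher in dominance order.

\subsection{Algebraic integers}

We use \defn{Kronecker's theorem}: a nonzero algebraic integer whose conjugates all have absolute value at most one is a root of unity. We also need the following fact.

\begin{lemma}\label{unit-lem}
If $v_1,\dots,v_r$ are totally real algebraic integers with $\sum_iv_i^2=1$, then one of them is $\pm1$ and the others are zero.
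\end{lemma}

\begin{proof}
Some $v_i$ is nonzero, so $|\sigma(v_i)|\geq1$ for some Galois automorphism $\sigma$. Apply $\sigma$ to the equation.
\end{proof}

\section{Self-dual Hopf algebras}\label{hopf-sect}

\subsection{Primitive elements}

Let $A$ be a self-dual Hopf algebra. For $a\in A$, write $a^\perp$ for the adjoint of multiplication by $a$. Extend the inner product bilinearly to $\CC\otimes A$. The following lemma is standard and does not use positivity.

\begin{lemma}\label{fock-lem}
\begin{enumerate}
\item[(a)] An element of positive degree is primitive if and only if it is orthogonal to all products of two elements of positive degree. The algebra $A$ is commutative and generated by primitive elements.
\item[(b)] If $p$ and $p'$ are primitive, then $p^\perp$ is a derivation and $p^\perp p'=\ip{p}{p'}$. Hence the inner product of two monomials in primitive elements is determined by the pairwise inner products of their factors.
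\item[(c)] If $\beta:A\to\CC$ is an algebra morphism, then $\sum_{b\in\cB}\beta(b)b=\exp\sum_{k\geq1}\pi_k$ for primitive elements $\pi_k\in\CC\otimes A_k$. If $\beta'$ is another morphism, with associated elements $\pi'_k$, then
\[\sum_{b\in\cB}\beta(b)\beta'(b)t^{\deg b}=\exp\sum_{k\geq1}\ip{\pi_k}{\pi'_k}t^k.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) restates adjointness, and it implies that the primitive elements generate $A$. The commutator of two primitive elements is both primitive and a sum of products, so it is zero. Part (b) follows from adjointness. In (c), the sum $G=\sum_b\beta(b)b$ satisfies $\Delta G=G\otimes G$, so its logarithm is primitive. For primitive $\pi$ and $\pi'$, part (b) gives $\ip{\pi^i}{\pi'^j}=\delta_{ij}\,i!\,\ip{\pi}{\pi'}^i$, which yields the last formula.
\end{proof}

From now on $A$ is integral. A vector is \defn{nonnegative} if its coordinates in $\cB$ are nonnegative. We use two observations repeatedly. Nonnegative vectors satisfy $\|v+w\|^2\geq\|v\|^2+\|w\|^2$. If $a,b\in\cB$, then every nonzero coordinate of $ab$ or of $a^\perp b$ is at least one.

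\begin{proposition}\label{atom-prop}
As a Hopf algebra with a basis, $A$ is a tensor product of atoms $A(\xi)$, one for each primitive element $\xi\in\cB$.
\end{proposition}

\begin{proof}
Let $A(\xi)$ be the span of the basis elements occurring in powers of $\xi$. By positivity this is closed under the product and coproduct. It is an atom by Lemma~\ref{fock-lem}(a). If $\xi\neq\xi'$, then $\ip{\xi^i}{\xi'^j}=0$ for $i,j>0$, so $A(\xi)$ and $A(\xi')$ have no common basis element besides $1$. Each $A(\xi)$ is generated by its primitive elements, so multiplication $\bigotimes_\xi A(\xi)\to A$ is an isometry by Lemma~\ref{fock-lem}(b).

A product of basis elements from distinct factors is therefore a nonnegative unit vector whose nonzero coordinates are at least one. It is thus a basis element. Finally, each nonprimitive basis element of positive degree occurs in a product of two basis elements of smaller degree. By induction it occurs in a monomial in the $\xi$'s, so the multiplication map is surjective.
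\end{proof}

\subsection{Order ideals}

Through the end of Section~\ref{basis-sect}, let $A$ be an atom. The preceding proof shows that $d_b>0$ for all $b\in\cB$. It follows that $a\leq b$ if and only if $a^\perp b\neq0$. Let $U$ be multiplication by $\xi$ and let $D:=\xi^\perp$. Then $DU-UD=1$, so
\begin{equation}\label{heis-eq}
\ip{Uv}{Uw}=\ip{Dv}{Dw}+\ip{v}{w}\qquad\text{and}\qquad\sum_{b\in\cB_n}d_b^2=\|\xi^n\|^2=n!.
\end{equation}

Let $\Omega\subset\cB$ be an order ideal. Write $\Omega_n:=\Omega\cap\cB_n$, let $V_n$ be the span of $\Omega_n$, and let $V:=\bigoplus_nV_n$. Every operator $a^\perp$ preserves $V$. On $V$ write
\[U=T+E,\]
where $T$ takes values in $V$ and $E$ takes values in its orthogonal complement. Then $T$ is the adjoint of $D|_V$. Let $c_n$ be the squared operator norm of $D:V_n\to V_{n-1}$. Call $b\in\Omega$ \defn{exposed} if $Eb\neq0$.

\begin{lemma}\label{exposed-lem}
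\begin{enumerate}
\item[(a)] If $a$ is exposed and $a\leq b\in\Omega$, then $b$ is exposed.
\item[(b)] If all elements of $\Omega_n$ are exposed, then $\|Tv\|\leq\|Dv\|$ for every nonnegative $v\in V_n$, and $c_{n+1}\leq c_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may assume that $b$ covers $a$. Some $b'\notin\Omega$ also covers $a$, and then $\ip{Ub}{Ub'}=\ip{Db}{Db'}>0$. So $b$ and $b'$ have a common upper cover, which cannot lie in $\Omega$.

For (b), the vectors $Eb$ with $b\in\Omega_n$ are nonnegative and have norm at least one. Hence $\|Ev\|\geq\|v\|$, and \eqref{heis-eq} gives $\|Tv\|^2=\|Dv\|^2+\|v\|^2-\|Ev\|^2\leq\|Dv\|^2$. The number $c_{n+1}$ is the squared norm of $T|_{V_n}$. This norm is attained at a nonnegative vector, since $T$ has a nonnegative matrix.
\end{proof}

\begin{proposition}\label{easy-prop}
In Theorem~\ref{atom-thm}, one has (a)$\Rightarrow$(d) and (b)$\Rightarrow$(c)$\Rightarrow$(d).
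\end{proposition}

\begin{proof}
Assume (a). If $|\cB_2|>1$, then since $\|\xi^2\|^2=2$ there is $y\in\cB_2$ with $Dy=\xi$. Otherwise $\xi^2=\sqrt2\,e$ for some $e\in\cB_2$, and since $\|Ue\|^2=3$ there is $y\in\cB_3$ with $Dy=e$. Let $\Omega:=\{b:b\not\geq y\}$. We have $y^\perp U=Uy^\perp+(Dy)^\perp$, so each $b\in\Omega$ satisfies
\[\|Eb\|\leq\|y^\perp Ub\|=\|(Dy)^\perp b\|.\]
In the first case the right side is $\|Db\|$. In the second case $e$ is exposed, so Lemma~\ref{exposed-lem} gives $c_n\leq c_2=2$ for all $n$. The right side is then $\|D^2b\|/\sqrt2\leq\|Db\|$. In both cases \eqref{heis-eq} gives $\|Tb\|\geq1$. Thus every element of $\Omega$ has an upper cover in $\Omega$, and (d) holds.

Let $m_n:=\min_{b\in\cB_n}d_b$. If (b) holds, then $0<\alpha(\xi)^n=\sum_{b\in\cB_n}d_b\alpha(b)$, so $m_n\leq\alpha(\xi)^n$. This gives (c).

Finally, suppose (d) fails and fix $j\geq1$. When $n$ is large, each $b\in\cB_n$ lies above every $a\in\cB_j$. Then
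\[d_b=\sum_{a\in\cB_j}d_a\ip{a^\perp b}{\xi^{n-j}}\geq m_{n-j}\sum_{a\in\cB_j}d_a\geq m_{n-j}\sqrt{j!}.\]
Hence $\liminf m_n^{1/n}\geq(j!)^{1/(2j)}$ for every $j$, so (c) fails.
\end{proof}

\section{Characters on minimal ideals}\label{char-sect}

In this section and the next, assume that $\cB$ has an infinite proper ideal. An ideal is infinite if and only if it meets each of the finite sets $\cB_n$. The intersection of a chain of infinite ideals is therefore infinite. By Zorn's lemma we may fix a proper ideal $\Omega$ that is minimal among infinite ideals. Minimality implies:
\begin{equation}\label{minimal-eq}
\text{each }a\in\Omega\text{ lies below all but finitely many elements of }\Omega.
\end{equation}
Since $\Omega$ is proper, it has an exposed element. By \eqref{minimal-eq} and Lemma~\ref{exposed-lem}(a), there is $n_0\geq1$ such that all elements of $\Omega_n$ are exposed for $n\geq n_0$. The numbers $c_n\geq1$ are then weakly decreasing for $n\geq n_0$. Let $c$ be their limit.

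\subsection{A bounded character}

Given a linear map $\alpha:A\to\RR$, write
\[G_n:=\sum_{b\in\cB_n}\alpha(b)b\quad\text{and}\quad F_n:=\|G_n\|^2.\]

\begin{proposition}\label{char-prop}
There is an algebra morphism $\alpha:A\to\RR$, nonnegative on $\Omega$ and zero on $\cB\setminus\Omega$, such that $\alpha(\xi)=\sqrt c$ and $F_{n+1}\leq F_n$ for all $n\geq n_0$.
\end{proposition}

\begin{proof}
Call a sequence of nonnegative vectors $\phi_n\in V_n$ \defn{harmonic} if $D\phi_{n+1}=\sqrt c\,\phi_n$ for all $n$. Such a sequence satisfies
\begin{equation}\label{mass-eq}
\ip{\phi_n}{\xi^n}=c^{n/2}\phi_0.
\end{equation}
If $n\geq n_0$ and $v\in V_{n+1}$ is nonnegative, then Lemma~\ref{exposed-lem}(b) gives
\[\|Dv\|^2=\ip{v}{TDv}\leq\|v\|\,\|D^2v\|.\]
So if $\phi_0>0$, the ratios $\|\phi_{n+1}\|/\|\phi_n\|$ are weakly increasing for $n\geq n_0$. In particular, the norms $\|\phi_n\|$ are bounded if and only if these ratios are all at most one.

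Let $\mathcal K$ be the set of harmonic sequences with $\phi_0=1$ and bounded norms. This set is convex. It is closed in the product topology by the last observation, and it is compact by \eqref{mass-eq}.

To see that $\mathcal K$ is nonempty, let $N>n_0$ and choose a nonzero nonnegative $v\in V_N$ with $\|Dv\|^2=c_N\|v\|^2$. Set $\phi_n:=(D/\sqrt c)^{N-n}v$ for $n\leq N$, and scale $v$ so that $\phi_0=1$. The last ratio $\|\phi_N\|/\|\phi_{N-1}\|=\sqrt{c/c_N}$ is at most one, so the same holds for all ratios with $n_0\leq n<N$. A subsequential limit as $N\to\infty$ lies in $\mathcal K$.

By the Krein--Milman theorem, $\mathcal K$ has an extreme point $(G_n)$. Define $\alpha(b):=\ip{b}{G_{\deg b}}$ for $b\in\cB$. Fix $j$. For $a\in\cB_j$, the sequence $\psi^a_n:=a^\perp G_{n+j}$ is harmonic and has $\psi^a_0=\alpha(a)$. Moreover,
\[\sum_{a\in\cB_j}d_a\psi^a_n=D^jG_{n+j}=c^{j/2}G_n.\]
Thus each $\psi^a$ has bounded norms. If $\alpha(a)=0$, then $\psi^a=0$ by \eqref{mass-eq}. The remaining sequences $\psi^a/\alpha(a)$ lie in $\mathcal K$, and $G$ is a convex combination of them with positive weights. By extremality,
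\begin{equation}\label{eigen-eq}
a^\perp G_{n+j}=\alpha(a)G_n\qquad\text{for all }a\in\cB_j\text{ and }n\geq 0.
\end{equation}
Pairing with $b\in\cB_n$ gives $\alpha(ab)=\alpha(a)\alpha(b)$.
\end{proof}

Fix such a morphism $\alpha$.

\begin{lemma}\label{finite-lem}
One has $\alpha(a)\geq1$ for all $a\in\Omega$. The sequence $F_n$ is eventually constant, and the set $\alpha(\cB)$ is finite.
\end{lemma}

\begin{proof}
From $cF_n=\|DG_{n+1}\|^2\leq c_{n+1}F_{n+1}$ we get
\begin{equation}\label{ratio-eq}
c/c_{n+1}\leq F_{n+1}/F_n\leq1\qquad(n\geq n_0).
\end{equation}
So $F_{n+1}/F_n\to1$. Let $a\in\Omega_j$. When $n$ is large, \eqref{minimal-eq} gives $\|a^\perp b\|\geq1$ for all $b\in\Omega_{n+j}$. Hence $\alpha(a)^2F_n=\|a^\perp G_{n+j}\|^2\geq F_{n+j}$, and letting $n\to\infty$ shows that $\alpha(a)\geq1$.

It follows that $|\Omega_n|\leq F_n$ is bounded. The entries of the matrices of $D:V_n\to V_{n-1}$ are bounded square roots of integers, so only finitely many such matrices occur. Therefore $c_n=c$ for large $n$, and $F_n$ is eventually constant by \eqref{ratio-eq}.

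Now let $n$ be large. We have $\|DG_{n+1}\|^2=c\|G_{n+1}\|^2$, so $G_{n+1}$ is an eigenvector of $TD$ for its largest eigenvalue $c$. This means that $TG_n=\sqrt c\,G_{n+1}$. In particular $\|TG_n\|=\|DG_n\|$, so $\|EG_n\|=\|G_n\|$ by \eqref{heis-eq}. The vectors $Eb$ for $b\in\Omega_n$ are nonnegative of norm at least one, and $G_n$ has positive coordinates on $\Omega_n$. These vectors must therefore be orthonormal. Then \eqref{heis-eq} shows that $DT=TD$ on $V_n$.

As this holds for all large $n$, we have $(DT)^j=D^jT^j$ on $V_n$. For large $j$ this matrix has strictly positive entries by \eqref{minimal-eq}. By the Perron--Frobenius theorem, $DT$ has only one positive eigenvector in $V_n$ up to scale, and $G_n$ is such an eigenvector. So the coordinates of $G_n$ are determined by the matrix of $D:V_{n+1}\to V_n$ and the eventual value of $F_n$. There are finitely many possibilities.
\end{proof}

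\subsection{Two Cauchy kernels}

\begin{proposition}\label{kernel-prop}
The series $F(t):=\sum_nF_nt^n$ is either $\dfrac1{1-t}$ or $\dfrac{1+t}{1-t}$.
\end{proposition}

\begin{proof}
Let $\overline\ZZ$ be the ring of all algebraic integers. The $\overline\ZZ$-span of $\alpha(\cB)$ is a ring containing $1$, and it is a finitely generated $\overline\ZZ$-module by Lemma~\ref{finite-lem}. Hence $\alpha(\cB)\subset\overline\ZZ$. Since $F_n$ is eventually constant and positive, we can write
\[F(t)=\frac{(1-\theta_1t)\cdots(1-\theta_rt)}{1-t}\]
where each $\theta_i$ is an algebraic integer different from $0$ and $1$.

Let $\sigma$ be an automorphism of $\overline\QQ$. Applying $\sigma$ to the structure constants of $A$ changes each by at most a sign. The result is a real self-dual Hopf algebra $A^\sigma$ with the same basis, since the axioms are polynomial identities in the structure constants. The formula $\beta(b):=\sigma(\alpha(b))$ defines an algebra morphism $A^\sigma\to\CC$. Let $\pi_k$ be the associated primitive elements. Lemma~\ref{fock-lem}(c) gives
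\[\sum_b|\beta(b)|^2t^{\deg b}=\exp\sum_k\ip{\pi_k}{\overline{\pi_k}}t^k
\quad\text{and}\quad
\sum_n\sigma(F_n)t^n=\exp\sum_k\ip{\pi_k}{\pi_k}t^k.\]
The first series has bounded coefficients, because $\alpha(\cB)$ is finite and $|\Omega_n|$ is bounded. So the nonnegative numbers $\ip{\pi_k}{\overline{\pi_k}}$ are bounded, and therefore so are the numbers $|\ip{\pi_k}{\pi_k}|$. The second series is thus the exponential of a function holomorphic on the open unit disk, and it has no zeros there. Hence $|\sigma(\theta_i)|\leq1$ for all $i$ and $\sigma$. By Kronecker's theorem each $\theta_i$ is a root of unity.

Now take $\sigma$ to be the identity. The elements $\pi_k$ are then real, and
\begin{equation}\label{norm-eq}
0\leq k\|\pi_k\|^2=1-\theta_1^k-\dots-\theta_r^k\qquad\text{for all }k\geq1.
\end{equation}
Choosing $k$ divisible by the order of every $\theta_i$ gives $r\leq1$. If $r=1$, then $\theta_1$ is real and so equals $-1$.
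\end{proof}

\section{Recovering the basis}\label{basis-sect}

We keep the notation of the previous section, so that $\sum_nG_n=\exp\sum_k\pi_k$. Let $\cL$ be the span of $\cB$ over the ring of totally real algebraic integers. This is a subring of $A$. Lemma~\ref{unit-lem} gives the following test:
\begin{equation}\label{test-eq}
\text{if }v\in\cL\cap A_n,\ \|v\|=1,\text{ and }\ip{v}{\xi^n}>0,\text{ then }v\in\cB.
\end{equation}

\subsection{Schur functions}

\begin{proposition}\label{schur-prop}
If $F(t)=\frac1{1-t}$, then $A\cong\Sym$.
\end{proposition}

\begin{proof}
By \eqref{norm-eq} and Lemma~\ref{fock-lem}(b), the map $p_k\mapsto k\pi_k$ defines an isometric Hopf embedding $\iota:\Sym\to A$. It sends $h_n$ to $G_n$. Since $F_n=1$ and $\alpha\geq1$ on $\Omega$, each $G_n$ is a basis element. So $\iota(s_\lambda)\in\cL$, and $\iota(s_\lambda)\in\cB$ by \eqref{test-eq}. These elements exhaust $\cB$, since their span contains every $\xi^n=\iota(h_1^n)$.
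\end{proof}

\subsection{Schur $Q$-functions}

Assume that $F(t)=\frac{1+t}{1-t}$. By \eqref{norm-eq}, we have $\pi_k=0$ for even $k$ and $\|\pi_k\|^2=2/k$ for odd $k$. So $p_k\mapsto k\pi_k/2$ defines an isometric Hopf embedding $\iota:\SymQ\to A$ with $\iota(q_n)=G_n$. Set
\[\widehat Q_\lambda:=2^{-\ell(\lambda)/2}\iota(Q_\lambda)\quad\text{and}\quad e_n:=\widehat Q_{(n)}=G_n/\sqrt2\quad(n\geq1).\]
The $\widehat Q_\lambda$ are orthonormal and $e_1=\xi$. By \eqref{pieri-eq}, $D\widehat Q_\lambda$ is a combination of the $\widehat Q_\mu$ with $\mu$ obtained by removing one box from $\lambda$. The coefficient is $1$ if $\ell(\mu)<\ell(\lambda)$, and $\sqrt2$ otherwise. In particular $\ip{\widehat Q_\lambda}{\xi^{|\lambda|}}>0$. Formula \eqref{tworow-eq} becomes
\begin{equation}\label{hat-eq}
\widehat Q_{(a,b)}=e_ae_b+\sum_{i=1}^b(-1)^iG_{a+i}G_{b-i}\qquad(a>b\geq1).
\end{equation}

For $n\geq1$ we have $F_n=2$, and $\alpha\geq1$ on $\Omega$. So either $\Omega_n=\{e_n\}$, or $G_n$ is a sum of two distinct basis elements. In the second case we call $n$ a \defn{fork}. In both cases $G_n\in\cL$.

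\begin{lemma}\label{fork-lem}
There are no forks.
\end{lemma}

\begin{proof}
Suppose $m$ is the smallest fork. Then $m\geq2$. Write $G_m=f_++f_-$ with $f_\pm\in\cB$. We derive a contradiction in three steps.

\smallskip
\emph{Step 1: a new primitive element.}
Let $0<i<m$. The components of $\Delta f_+$ and $\Delta f_-$ in $A_i\otimes A_{m-i}$ are nonzero multiples of $e_i\otimes e_{m-i}$. Their sum is $G_i\otimes G_{m-i}=2e_i\otimes e_{m-i}$, so both coefficients equal one. Hence $Df_\pm=e_{m-1}$, and
\[p:=(f_+-f_-)/\sqrt2\]
is a primitive unit vector orthogonal to $G_m$. It is orthogonal to all primitive elements of $\iota(\SymQ)$, so $p^\perp$ vanishes on this subalgebra. For $u,v\in\iota(\SymQ)$ we therefore have
\begin{equation}\label{p-eq}
\ip{pu}{v}=0,\qquad\ip{pu}{pv}=\ip{u}{v},\qquad D(pu)=pDu.
\end{equation}

\emph{Step 2: there is no fork $n$ with $m<n<2m$.}
Otherwise take $n$ minimal, and write $G_n=b+b'$ with $b,b'\in\cB$. For $f\in\{f_+,f_-\}$, equation \eqref{eigen-eq} gives $f^\perp b+f^\perp b'=\sqrt2\,e_{n-m}$. Here $e_{n-m}\in\cB$, and nonzero structure constants are at least one. So exactly one of $b$ and $b'$ lies above $f$.

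If $n>m+1$, then $b$ and $b'$ both cover $e_{n-1}$. This element lies above $f$ by \eqref{eigen-eq}, which is a contradiction. If $n=m+1$, then $Uf$ contains $b$ or $b'$ with coefficient $\sqrt2$. Since $\|Uf\|^2=2$, there is no other term, so $\ip{Uf_+}{Uf_-}\in\{0,2\}$. But this inner product equals $\ip{Df_+}{Df_-}=1$.

\smallskip
\emph{Step 3: a contradiction in degree $2m$.}
We now know that $e_j\in\cB$ for $1\leq j<2m$ with $j\neq m$. Define
\[y_\pm:=\frac{\widehat Q_{(m,m-1)}\pm pe_{m-1}}{\sqrt2}\quad\text{and}\quad z:=\widehat Q_{(m+1,m-1)}.\]
Since $f_\pm=(e_m\pm p)/\sqrt2$, formula \eqref{hat-eq} gives
\[y_\pm=f_\pm e_{m-1}+\sum_{i=1}^{m-2}(-1)^iG_{m+i}e_{m-1-i}+(-1)^{m-1}e_{2m-1}\in\cL.\]
The same formula shows that $z\in\cL$. By \eqref{p-eq} and \eqref{test-eq}, the vectors $y_+$, $y_-$, and $z$ are basis elements, and $\ip{y_+}{y_-}=0$.

The vector $Dz$ contains $\widehat Q_{(m,m-1)}$ with coefficient $\sqrt2$, so $\ip{z}{Uy_\pm}=1$. As $Uy_+$ and $Uy_-$ are nonnegative, we get $\ip{Uy_+}{Uy_-}\geq1$. On the other hand, \eqref{heis-eq} and \eqref{p-eq} give
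\[\ip{Uy_+}{Uy_-}=\ip{Dy_+}{Dy_-}=\tfrac12\left(\|D\widehat Q_{(m,m-1)}\|^2-\|De_{m-1}\|^2\right).\]
Both squared norms equal $2$ if $m>2$, and both equal $1$ if $m=2$. So the right side is zero, which is a contradiction.
\end{proof}

\begin{proposition}\label{q-prop}
If $F(t)=\frac{1+t}{1-t}$, then $A\cong\SymQ$.
\end{proposition}

\begin{proof}
By Lemma~\ref{fork-lem} every $e_n$ is in $\cL$, so every $\widehat Q_{(a,b)}$ is in $\cL$ by \eqref{hat-eq}. Each $\widehat Q_\lambda$ is the Pfaffian of a matrix with entries $\widehat Q_{(\lambda_i,\lambda_j)}$, where $\widehat Q_{(a,0)}=e_a$. Hence $\widehat Q_\lambda\in\cL$, and $\widehat Q_\lambda\in\cB$ by \eqref{test-eq}. These elements exhaust $\cB$, since their span contains every $\xi^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{atom-thm}]
Propositions~\ref{kernel-prop}, \ref{schur-prop}, and~\ref{q-prop} show that (d) implies (e). Both $\Sym$ and $\SymQ$ satisfy (a), and they satisfy (b) when $\alpha$ is evaluation at $(1,0,0,\dots)$. Proposition~\ref{easy-prop} gives the remaining implications.
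\end{proof}

\section{Integral forms}\label{forms-sect}

\subsection{Balanced functions}

We first justify the list of balanced functions in the introduction. It is immediate that the listed functions are balanced. Conversely, if $g$ is balanced, then $g$ is superadditive and $g+1$ is subadditive. By Fekete's lemma there is $\theta\in[0,1]$ with $\theta n-1\leq g(n)\leq\theta n$ for all $n$. This determines $g(n)$ unless $\theta n\in\ZZ$. We cannot have both $g(n)=\theta n$ and $g(n')=\theta n'-1$, since then $\theta nn'\leq g(nn')\leq\theta nn'-1$. So $g(n)$ is always $\lfloor\theta n\rfloor$ or always $\lceil\theta n\rceil-1$.

\begin{proposition}\label{balanced-prop}
If $g$ is balanced, then $X_\lambda:=2^{|\lambda|}P^g_\lambda$ and $Y_\lambda:=2^{g[\lambda]}Q_\lambda$ form an integral Cauchy pair, with $K(t)=\frac{1+2t}{1-2t}$.
\end{proposition}

\begin{proof}
Condition (C1) holds since $0\leq g(n)<n$, and (C3) follows from \eqref{cauchy-eq}. The function $g^*(n):=n-1-g(n)$ is balanced and $Y_\lambda=2^{|\lambda|}P^{g^*}_\lambda$. So it suffices to show that the $P^g_\lambda$ have integer structure constants.

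Consider a term of \eqref{pieri-eq} whose runs of columns are $u_j+1,\dots,u_j+s_j$ for $j=1,\dots,a$. Then $\lambda$ is obtained from $\mu$ by replacing each part $u_j$ by $u_j+s_j$, where $u_j=0$ indicates a new part. Setting $g(0):=0$, we have
\[g[\lambda]-g[\mu]=\sum_j\bigl(g(u_j+s_j)-g(u_j)\bigr)\geq\sum_jg(s_j)\geq g(r)-(a-1).\]
The coefficient $2^{a-1+g[\lambda]-g[\mu]-g(r)}$ of $P^g_\lambda$ in $P^g_\mu P^g_{(r)}$ is therefore an integer. The products $P^g_{(\lambda_1)}P^g_{(\lambda_2)}\cdots$ are then related to the $P^g_\lambda$ by an integer unitriangular matrix. So the $\ZZ$-span of the $P^g_\lambda$ is exactly the ring generated by the $P^g_{(r)}$.
\end{proof}

\begin{example}
If $g(n)=\lfloor n/2\rfloor$, then
\[P^g_{(1)}P^g_{(1)}=2P^g_{(2)},\qquad P^g_{(1)}P^g_{(2)}=P^g_{(3)}+P^g_{(2,1)},\qquad P^g_{(1)}P^g_{(3)}=2P^g_{(4)}+P^g_{(3,1)}.\]
In general $P^g_{(n+1)}$ has coefficient $2^{g(n+1)-g(n)}$ in $P^g_{(1)}P^g_{(n)}$, so the structure constants determine $g$.
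\end{example}

\begin{proposition}\label{forms-prop}
Let $A$ be a tensor product of copies of $\Sym$ and $\SymQ$. Suppose $\{X_b\}$ is a positive rescaling of its orthonormal basis, with $X_1=1$, whose product and coproduct have integer structure constants. Then $\{X_b\}$ is the tensor product of bases of the form $\{\kappa^{|\lambda|}s_\lambda\}$ and $\{\kappa^{|\lambda|}P^g_\lambda\}$, with $\kappa>0$ and $g$ balanced.
\end{proposition}

\begin{proof}
The coefficient of $X_c$ in $X_aX_b$ and the coefficient of $X_a\otimes X_b$ in $\Delta X_c$ have product $\ip{ab}{c}^2$. So both equal one whenever $\ip{ab}{c}=1$. This applies to products of basis elements from different factors, so we may treat one factor at a time.

For $\Sym$, it applies to every term of $s_{(1)}s_\mu$, which gives $X_\lambda=\kappa^{|\lambda|}s_\lambda$.

For $\SymQ$, write $X_\lambda=\kappa_\lambda P_\lambda$. By \eqref{pieri-eq}, the orthonormal structure constant for appending a new smallest part is $1$. Thus $\kappa_\lambda=\prod_i\kappa_{(\lambda_i)}$. The orthonormal structure constant for $(a),(b),(a+b)$ is $\sqrt2$, so $\kappa_{(a)}\kappa_{(b)}/\kappa_{(a+b)}\in\{1,2\}$. Hence $\kappa_{(n)}=\kappa_{(1)}^n2^{-g(n)}$ for a balanced $g$.
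\end{proof}

\subsection{From Cauchy pairs to atoms}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let $A$ be the real span of the $X_b$. The constant term of (C3) shows that $X_b=Y_b=1$ for one index $b$. Write
\[X_aX_b=\sum_cu_{ab}^cX_c\quad\text{and}\quad Y_aY_b=\sum_cv_{ab}^cY_c,\]
so that $v_{ab}^c=u_{ab}^cz_az_b/z_c$. Replacing $x$ by a union of two sets of variables in (C3) gives $\Delta X_c=\sum_{a,b}v_{ab}^cX_a\otimes X_b$. So $A$ is a Hopf algebra. In the basis $\{\sqrt{z_b}X_b\}$, the product and the coproduct both have structure constants $\sqrt{u_{ab}^cv_{ab}^c}$. Thus $A$ is an integral self-dual Hopf algebra, and it is a tensor product of atoms by Proposition~\ref{atom-prop}.

Let $\alpha$ be evaluation at $(1,0,0,\dots)$. By (C1) we have
\[\alpha(\sqrt{z_b}X_b)=\sqrt{\alpha(X_b)\alpha(Y_b)}\in\{0\}\cup[1,\infty).\]
Each primitive basis element is a nonzero multiple of a power sum, so $\alpha$ does not vanish on it. Every atom of $A$ therefore satisfies condition (b) of Theorem~\ref{atom-thm}, and is a copy of $\Sym$ or $\SymQ$. Now apply Proposition~\ref{forms-prop}, noting that scaling degree $n$ by $\kappa^n$ is a Hopf automorphism.
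\end{proof}

\begin{proof}[Proof of Corollary~\ref{hw-cor}]
Let $\alpha$ be as in the previous proof. A symmetric function of degree $n$ has leading monomial $x_1^n$ exactly when $\alpha$ is nonzero on it. So $\alpha$ is nonzero on at most one $X_b$ of each degree. Each atom supplies such an element in every degree divisible by that of its primitive basis element. There is therefore only one atom. Let $d$ be the degree of its primitive basis element.

By positivity, the support of $\alpha$ is an ideal in Young's lattice or in the lattice of strict partitions, with one element of each size. Such an ideal consists of all one-row shapes or, in Young's lattice, of all one-column shapes. In the latter case we reindex by transposition, which preserves all structure constants.

The Pieri rule now determines $\alpha$ from its value $\kappa$ on $X_{(1)}$. Namely, $\alpha(X_\lambda)$ is $\kappa^{|\lambda|}s_\lambda(1,0,\dots)$ or $\kappa^{|\lambda|}P^g_\lambda(1,0,\dots)$. Applying $\alpha$ to each tensor factor of an iterated coproduct of $X_\lambda$ recovers its monomial coefficients. This proves the first claim.

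If $X_{(1)}=x_1+x_2+\cdots$, then $d=\kappa=1$. In the shifted case $x_1^n$ has coefficient $2^{-g(n)}$ in $X_{(n)}$, so $g=0$. The structure constants of the $Y_\lambda$ are the coproduct constants of the $X_\lambda$. So the Pieri rule determines the $Y_\lambda$ from $Y_{(1)}$, and they are the $s_\lambda$ or the $Q_\lambda$ up to rescaling the variables.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{three-cor}]
After normalizing the basis, $\RR\otimes H$ is an integral self-dual Hopf algebra. Let $X$ be a primitive element of the original basis. Suppose its atom has only one basis element $X'$ in degree three. Then $X^3=mX'$ for a positive integer $m$, so $m^2\|X'\|^2=6\|X\|^6$. The $3$-adic valuation is even on the left and equal to one on the right, which is impossible. So every atom satisfies condition (a) of Theorem~\ref{atom-thm}, and Proposition~\ref{forms-prop} finishes the proof.
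\end{proof}

\end{document}
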